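\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bD{\mathbb D}\def\bR{\mathbb R}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fk{\mathfrak k}
\def\fn{\mathfrak n}\def\ft{\mathfrak t}\def\fu{\mathfrak u}\def\fw{\mathfrak w}
\def\fz{\mathfrak z}
\def\la{\lambda}\def\al{\alpha}\def\inv{^{-1}}\def\tT{\widetilde T}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Equivariant Schwartz functions on nilpotent groups]
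{Equivariant Schwartz functions\\ on nilpotent Lie groups:\\
a Hadamard lemma for all compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact group of automorphisms of a connected, simply connected nilpotent Lie group $N$. We prove that every $K$-finite Schwartz function on $N$ is a finite sum of left-invariant derivatives of $K$-invariant Schwartz functions. In fact, finitely many differential operators, determined by invariant theory alone, produce all equivariant Schwartz functions of a given type from invariant ones.

For $N=\bR^n$ this is the theorem of Malgrange and Po\'enaru on smooth covariants. It also contains the generalised Hadamard lemma which Fischer, Ricci and Yakimova proved for the Gelfand pairs in Vinberg's list. Here $N$ may have any step, the invariant convolution algebra need not be commutative, and no classification is used.
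\end{abstract}

\maketitle
\tableofcontents

\section{Outline and formulation of the problem}\label{intro}

Let $N$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fn$, and let $K$ be a compact, possibly disconnected, group of automorphisms of $N$. We write $\cS(N)$ for the Schwartz space and $\bD(N)$ for the algebra of left-invariant differential operators. A superscript $K$ indicates invariants, and $V$ always denotes a finite-dimensional unitary $K$-module.

The space $(\cS(N)\otimes V)^K$ consists of the Schwartz functions $F:N\to V$ with $F(kx)=kF(x)$. The elements of $(\bD(N)\otimes V)^K$ are differential operators that send invariant scalar functions to equivariant functions. Hilbert's finiteness theorem, applied to symbols, shows that they form a finitely generated right $\bD(N)^K$-module. We fix generators $M_1,\dots,M_r$.

\medskip
\noindent{\bf Problem.} {\it Can every $F\in(\cS(N)\otimes V)^K$ be written as $\sum_jM_jh_j$, with $h_j\in\cS(N)^K$?}
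\medskip

When $N=\bR^n$, the Fourier transform turns this into the question whether polynomial covariants generate smooth covariants over smooth invariants. The positive answer is due to Malgrange and Po\'enaru \cite{Po}, and is a companion of Schwarz's theorem on smooth invariants \cite{Sc}.

For nonabelian $N$, the problem has come up for {\it nilpotent Gelfand pairs}, i.e., when $\bD(N)^K$ is commutative. This condition forces $N$ to have step at most two \cite{BJR}. The eigenvalues of a system of generators of $\bD(N)^K$ embed the Gelfand spectrum in some $\bR^d$. The pair has {\it property} (S) if the spherical transform $\cG$ maps $\cS(N)^K$ onto the restrictions to the spectrum of the functions in $\cS(\bR^d)$. After work on the Heisenberg group \cite{Ge,ADR1,ADR2} and on pairs of rank one \cite{FR,FRY1}, Fischer, Ricci and Yakimova \cite{FRY2,FRY3} reduced this property to the existence of Taylor expansions along the most singular part of the spectrum.

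Their condition is the following. Let $\fw_0$ be the invariant complement of the $K$-fixed vectors in $[\fn,\fn]$, and put $\check N=N/\exp\fw_0$. The algebra $(\bD(\check N)\otimes\cP(\fw_0))^K$ is commutative, and it is graded by the degree of polynomials on $\fw_0$. Choose homogeneous generators, call $\tilde D_1,\dots,\tilde D_m$ those of positive degree, and let $[\al]$ be the degree of $\tilde D^\al$. {\it Hypothesis} (H) asks that, for all $k$, every $G\in(\cS(\check N)\otimes\cP^k(\fw_0))^K$ have the form
\begin{equation}\label{H}
G=\sum_{[\al]=k}\tilde D^\al H_\al\ ,\qquad H_\al\in\cS(\check N)^K\ .
\end{equation}
The main theorem of \cite{FRY2} establishes (H) for the pairs in Vinberg's list. Its proof uses the explicit invariants of each pair and the absence of multiplicities in the Fock space. Decompositions of the same kind, with $N$ abelian, underlie the recent work on motion groups \cite{ADR3}. We know of no earlier general result outside the setting of Gelfand pairs.

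We solve the problem with no restriction on $N$, $K$ or $V$.

\begin{theorem}\label{main}
For every $F\in(\cS(N)\otimes V)^K$ there are $h_1,\dots,h_r\in\cS(N)^K$ such that
$$
F=M_1h_1+\dots+M_rh_r\ .
$$
For each Schwartz norm $\|\ \|_{(p)}$ there are $q$ and $C$, independent of $F$, such that the $h_j$ can be chosen with $\|h_j\|_{(p)}\le C\|F\|_{(q)}$.

In particular, the space of $K$-finite Schwartz functions on $N$ equals $\bD(N)\,\cS(N)^K$.
\end{theorem}

Here and below, such a product denotes the set of finite sums. The first consequence is a Hadamard lemma along an arbitrary invariant ideal.

\begin{corollary}\label{hadamard}
Let $J$ be a $K$-stable right ideal of $\bD(N)$, and let $D_1,\dots,D_l$ generate $J^K$ as a right ideal of $\bD(N)^K$. Then every $K$-invariant function in $J\,\cS(N)$ equals $\sum_iD_ih_i$, with $h_i\in\cS(N)^K$.
\end{corollary}

\begin{corollary}\label{corH}
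Every nilpotent Gelfand pair satisfies hypothesis {\rm(H)}.
\end{corollary}

The main theorem of \cite{FRY3} says that a nilpotent Gelfand pair has property (S) if it satisfies (H) and its quotient pairs have property (S). Quotient pairs involve proper subgroups of $K$, and the case where $K$ acts trivially on $[\fn,\fn]$ is settled there. So Corollary \ref{corH} makes that induction unconditional. Theorem \ref{main} then carries the correspondence from invariant functions to all $K$-types: the equivariant Schwartz functions are exactly the sums $\sum_jM_j\cG\inv m_j$ with $m_j\in\cS(\bR^d)$. We do not use these consequences. Our subject is the general case, in which there is no spherical transform.

The commutative proof does not carry over. It rests on the fact that polynomials generate closed submodules of smooth functions \cite{Ma}, and the analogue of this fact is false. On the five-dimensional Heisenberg group, with partial sublaplacians $L_1,L_2$, the operator $L_1-aL_2$ has eigenvalues $|\la|\big(2m+1-a(2n+1)\big)$. For a suitable Liouville number $a$, its range in $\cS(N)$ is not closed. We must therefore show that such small denominators never occur for the system $M_1,\dots,M_r$. In the presence of multiplicities this concerns the least eigenvalues of matrices of unbounded size. The required bound is Proposition \ref{estimate}, the key step of the proof.

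In Section \ref{families} we extend the problem to algebraic families of nilpotent groups, and show that Taylor expansions allow one to discard any singular set of parameters. The separation between jets on a singular set and flat remainders follows the scheme of \cite{ADR2,FRY1,FRY3}. Jets on the dual of a nilpotent group were studied in \cite{dC}.

In Section \ref{polynomials} we prove two facts on highest weight vectors in polynomial modules, one analytic and one algebraic. In Section \ref{fourier} we state the key estimate and use it to treat families of Heisenberg groups. The estimate is proved in Section \ref{proofestimate}.

In Section \ref{conclusion} we reduce an arbitrary family to families of Heisenberg groups, by an equivariant form of Kirillov's lemma \cite{Ki}.

\section{Families of groups and Taylor expansions on singular sets}\label{families}

A Fourier transform in central variables turns a function on $N$ into a function on a family of smaller groups. We therefore work with families from the start. From now on $K$ is any compact Lie group.

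A {\it base} is a $K$-stable nonsingular algebraic subset $X$, of pure dimension, of a real $K$-module. We write $R$ for its ring of real polynomial functions. A $K$-stable ideal of $R$ is generated by a finite-dimensional $K$-stable subspace. The sum of the squares of an orthonormal basis of this subspace, for an invariant scalar product, is an invariant element of the ideal with the same real zeros. In particular, every $K$-stable algebraic subset of $X$ is the zero set of some $f\in R^K$. The set $X_f=\{f\ne0\}$, embedded by $x\mapsto(x,1/f(x))$, is a base with ring $R_f$. We call it a {\it generic part} of $X$ if $\dim\{f=0\}<\dim X$.

A {\it family} over $X$ is a nilpotent Lie algebra $\fn$ over $R$ with the following data and properties:
\begin{enumerate}
\item[(i)] $\fn$ is a finitely generated projective $R$-module of constant rank;
\item[(ii)] $K$ acts rationally on $\fn$, compatibly with the bracket and with its action on $R$;
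\item[(iii)] $\fn$ has a distinguished $K$-fixed central element $Z$, which generates a direct summand of rank one.
\end{enumerate}
We put $\bar\fn=\fn/RZ$. By averaging, every $K$-stable direct summand of $\fn$ has a $K$-stable complement. We regard $\fn$ also as a vector bundle, and identify its fibres $\fn_x$ with the groups $N_x$ by the exponential map.

Let $\cA$ be the space of smooth functions $\phi$ on the total space which satisfy $\phi(ne^{tZ})=e^{it}\phi(n)$ and are Schwartz on a subbundle complementary to $Z$. Let $\cU$ be the complexified enveloping algebra of $\fn$ over $R$, divided by the ideal generated by $Z-i$. It acts on $\cA$ by left-invariant operators along the fibres. Its associated graded algebra is the complexified symmetric algebra of $\bar\fn$ over $R$. Hence $(\cU\otimes V)^K$ is a finitely generated right $\cU^K$-module.

We say that the family has {\it property} (P) if
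\begin{equation*}
(\cA\otimes V)^K=(\cU\otimes V)^K\,\cA^K\qquad\text{for every }V\ .\tag{P}
\end{equation*}

\begin{theorem}\label{familytheorem}
Every family has property {\rm(P)}.
\end{theorem}

We use Schwartz functions on Nash manifolds, see \cite{AG1} and \cite[Appendix B]{AG2}. They are preserved by Nash diffeomorphisms, by multiplication by Nash functions $u$ and by $e^{iu}$ for real $u$, and by Fourier transforms along the fibres of a Nash vector bundle. Moreover, let $\Omega$ be a Nash manifold and $Y$ a closed Nash submanifold.
\begin{enumerate}
\item[(a)] If $\Omega'\subset\Omega$ is open and semialgebraic, extension by zero identifies $\cS(\Omega')$ with the Schwartz functions that are flat on $\Omega\setminus\Omega'$.
\item[(b)] Restriction maps $\cS(\Omega)$ onto $\cS(Y)$. If a Schwartz function vanishes to order $k$ on $Y$, its $k$-th normal derivative is a Schwartz section of the $k$-th symmetric power of the conormal bundle.
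\item[(c)] (Borel's lemma.) If $\phi_k\in\cS(\Omega)$ vanish on $Y$ to orders tending to infinity, some $\phi\in\cS(\Omega)$ has Taylor series $\sum_k\phi_k$ along $Y$.
\end{enumerate}
Vanishing of an element of $\cA$ on a subset of $X$ will mean vanishing on its inverse image.

\begin{proposition}\label{generic}
Suppose that the restrictions of a family to all bases $Y_g$, with $Y\subset X$ algebraic and $\dim Y<\dim X$, have property {\rm(P)}. If its restriction to some generic part of $X$ has property {\rm(P)}, then so does the family.
\end{proposition}

\begin{proof}
Fix $V$ and generators $M_j$ of $(\cU\otimes V)^K$. They remain generators after an invariant is inverted. By (a), it suffices to prove the following. If $Y\subset X$ is $K$-stable and algebraic, with $\dim Y<\dim X$, and $F\in(\cA\otimes V)^K$, then $F-\sum_jM_jh_j$ is flat on $Y$ for suitable $h_j\in\cA^K$.

We use induction on $\dim Y$, the empty set being trivial. Let $g\in R^K$ have as zero set the singular locus of $Y$, which includes the components of lower dimension. By the inductive hypothesis and (a), we may assume that $F$ is a Schwartz function over $X_g$. A solution over $X_g$ extends by zero. So we may replace $X$ with $X_g$, and assume that $Y$ is a base. Let $I\subset R$ be its ideal.

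The Rees algebra $\bigoplus_kI^k\cU$ is filtered, with a finitely generated commutative associated graded algebra. By Hilbert's theorem, $\bigoplus_k(I^k\cU\otimes V)^K$ is finitely generated over $\bigoplus_k(I^k\cU)^K$. Hence there is a constant $c$ with
\begin{equation}\label{rees}
(I^k\cU\otimes V)^K\subset\sum_jM_j\,(I^{k-c}\cU)^K\qquad\text{for all }k\ ,
\end{equation}
where $I^m=R$ for $m\le0$.

Suppose that $F$ vanishes to order $k$ on $Y$. Let $E\subset I^k$ be a finite-dimensional $K$-stable generating subspace. The trivial bundle $Y\times E$ maps onto the $k$-th symmetric power of the conormal bundle, and this map has an equivariant Nash right inverse. So the $k$-th normal derivative of $F$ is the image of some $F'\in(\cA_Y\otimes E\otimes V)^K$. Property (P) over $Y$, for the module $E\otimes V$, gives
$$
F'=\sum_lA_lu_l\ ,\qquad A_l\in(\cU_Y\otimes E\otimes V)^K,\quad u_l\in\cA_Y^K\ .
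$$
Lift $A_l$ and $u_l$ to invariant elements over $X$, using (b) and averaging. The multiplication $\cU\otimes E\to I^k\cU$ turns $A_l$ into an element $A_l'$ of $(I^k\cU\otimes V)^K$, and $F-\sum_lA'_lu_l$ vanishes to order $k+1$. By \eqref{rees},
$$
\sum_lA_l'u_l=\sum_jM_jh_j^{(k)}\ ,
$$
where $h_j^{(k)}\in\cA^K$ vanishes to order $k-c$ on $Y$.

Carry out this step for $k=0,1,2,\dots$, each time on the remainder. By (c) and averaging, there are $h_j\in\cA^K$ with Taylor series $\sum_kh_j^{(k)}$ along $Y$. Since the $M_j$ differentiate only along the fibres, $F-\sum_jM_jh_j$ is flat on $Y$.
\end{proof}

\section{Structure of $K$-equivariant polynomials on a unitary module}\label{polynomials}

Let $W$ be a finite-dimensional unitary $K$-module, and let $\cF=\bigoplus_s\cF_s$ be the algebra of holomorphic polynomials on $W$, graded by degree. We give it the Fock norm, for which $\partial_{z_j}$ is the adjoint of $z_j$. In estimates involving a degree $s$, we write $a\lesssim b$ for $a\le C(2+s)^Cb$, with $C$ independent of $s$.

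Fix a maximal torus $T$ of the identity component $K^0$, and a Borel subalgebra $\ft_\bC\oplus\fu$ of $\fk_\bC$. Let $\tT$ be the normaliser of this subalgebra in $K$. Then $K=K^0\tT$ and $K^0\cap\tT=T$. Put
$$
\cB=\cF^\fu\ ,\qquad\cB^V=(\cF\otimes V)^\fu\ ,
$$
and denote their $T$-weight spaces by $\cB_\la$ and $\cB^V_\la$. The domain $\cB$ is finitely generated, and $\cB^V$ is a finitely generated $\cB$-module \cite{Gr}. By invariant theory for closed subgroups of $T$, the sum of the $\cB_\la$ over a subgroup of weights is a finitely generated algebra. The sum of the $\cB_\la$, or of the $\cB^V_\la$, over a coset is a finitely generated module over it.

\subsection{Division with polynomial bounds}

The first lemma extends to modules over $\cB$ the familiar fact that multiplication by a polynomial is bounded below in the Fock norm, cf.\ \cite{NS}. Its proof uses the transfer principle \cite{Gr} in an explicit form.

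\begin{lemma}\label{division}
Let $E$ be a finite-dimensional graded unitary $K^0$-module, and let $g_1,\dots,g_m\in(\cF\otimes E)^\fu$ be homogeneous weight vectors. Every weight vector $v\in\sum_i\cB g_i$, homogeneous of degree $s\ge0$, can be written as $v=\sum_ir_ig_i$, where the $r_i\in\cB$ are homogeneous weight vectors and $\|r_i\|\lesssim\|v\|$.
\end{lemma}

\begin{proof}
Let $K'$ be the simply connected covering of the semisimple part of $K^0$. Let $W_1,\dots,W_l$ be its fundamental modules, with unit highest weight vectors $e_1,\dots,e_l$ of weights $\varpi_1,\dots,\varpi_l$. Put $W'=\bigoplus_iW_i$ and $e=(e_1,\dots,e_l)$. On $W\oplus W'$ use the norm
$$
|(z,y)|=\max(|z|,|y_1|,\dots,|y_l|)\ ,
$$
and let $|f|_\infty$ denote the supremum of $|f|$ on the unit ball.

For $f\in\cF_s$, the ratio of $\|f\|^2$ to $s!\,|f|_\infty^2$, and its inverse, are $\lesssim1$. If $f$ is homogeneous of degree $s$ on $W\oplus W'$ and $\kappa\ge0$ is fixed, the same is true of the ratio of
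$$
\int|f(\xi)|^2e^{-2|\xi|}(1+|\xi|^2)^{-\kappa}\,d\xi
$$
to $(s!)^2|f|_\infty^2$. Both facts follow from polar coordinates and the mean value inequality on balls of radius $1/(2+s)$.

We use the following theorem \cite[Theorem 7.6.11]{Ho}. Given a polynomial matrix $A$ and a Lipschitz plurisubharmonic function $\varphi$, there are $\kappa$ and $C$ such that for every entire vector $u$ there is an entire vector $u'$ with
$$
Au'=Au\ ,\qquad\int|u'|^2e^{-\varphi}(1+|\xi|^2)^{-\kappa}\le C\int|Au|^2e^{-\varphi}\ .
$$
Take $\varphi=2|\xi|$ and pass to homogeneous components. We find that, in a fixed graded submodule of $\bC[W\oplus W']\otimes E$, a homogeneous element can be expressed in terms of fixed homogeneous generators, with coefficients whose norms $|\ |_\infty$ are $\lesssim$ its own.

Let $v$ be a $\fu$-invariant vector of $K'$-weight $\sum_in_i\varpi_i$, and let $d$ be the dimension of the corresponding irreducible module. Put
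$$
\hat v(z,y)=d\int_{K'}(kv)(z)\prod_i\langle y_i,ke_i\rangle^{n_i}\,dk\ .
$$
This polynomial is $K'$-invariant, $|\hat v|_\infty\le d\,|v|_\infty$, and $\hat v(\cdot,e)=v$ by Schur orthogonality. If $v$ has degree $s$, then $\sum_in_i=O(1+s)$ and $d\lesssim1$.

Let $Y$ be the Zariski closure of $W\times K'e$. Its ideal $I(Y)$ is homogeneous, because the complexified torus scales the $e_i$ independently. Write $v=\sum_ir_i'g_i$ with weight vectors $r'_i\in\cB$. The polynomial $\hat v-\sum_i\hat r'_i\hat g_i$ is invariant and vanishes for $y=e$, so it belongs to $I(Y)\otimes E$. Thus $\hat v$ lies in the fixed submodule generated by the $\hat g_i$ and $I(Y)\otimes E$. Therefore
$$
\hat v\equiv\sum_if_i\hat g_i\pmod{I(Y)\otimes E}\ ,\qquad|f_i|_\infty\lesssim|v|_\infty\ .
$$
Averaging, we may take the $f_i$ to be $K'$-invariant. Then $f_i(\cdot,e)\in\cB$ and $v=\sum_if_i(\cdot,e)g_i$. Let $r_i$ be the component of $f_i(\cdot,e)$ of the appropriate degree and weight. Passing to this component does not increase $|\ |_\infty$. Since the degree of $r_i$ differs from $s$ by a constant, we obtain $\|r_i\|\lesssim\|v\|$.
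\end{proof}

\subsection{Sequences of weights}

The second lemma gives a finite supply of polynomials which serves a whole sequence of weights. For a subspace $G\subset\cB^V$ and a linear map $\phi:G\to\cB$, define
$$
\mu_G:\cB\otimes G\to\cB^V,\quad r\otimes g\mapsto rg\ ,\qquad
\nu_\phi:\cB\otimes G\to\cB\ ,\quad r\otimes g\mapsto r\phi(g)\ .
$$

\begin{lemma}\label{weights}
Let $(\la_n)$ be a sequence of $\tT$-fixed weights with $\cB_{\la_n}\neq0$. After passing to a subsequence, we can find
\begin{itemize}
\item finitely many spaces $G=(\cF_d\otimes V)^\fu_w$, where $d=d(G)$ and the weight $w=w(G)$ is fixed by $\tT$,
\item for each $G$, a finite set $\Phi_G$ of $\tT$-equivariant maps $G\to\cB_w$, each with values in homogeneous polynomials of a single degree,
\end{itemize}
such that, for every $n$:
\begin{enumerate}
\item[\rm(i)] $\cB^V_{\la_n}=\sum_G\mu_G(\cB_{\la_n-w}\otimes G)$;
\item[\rm(ii)] $(\nu_\phi)_{\phi\in\Phi_G}$ is injective on the sum of the isotypic components of $\cB_{\la_n-w}\otimes G$ whose $\tT$-types occur in $\cB_{\la_n}$.
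\end{enumerate}
\end{lemma}

\begin{proof}
The $\tT$-fixed weights $\la$ with $\cB_\la\ne0$ form a finitely generated monoid $\Gamma$. Inside its linear span, the cone generated by $\Gamma$ is defined by inequalities $\ell_1,\dots,\ell_p\ge0$, with integral linear forms $\ell_i$. Passing to a subsequence and reordering, we may assume that $\ell_i(\la_n)$ is constant for $i\le q$ and tends to infinity for $i>q$.

Let $\Gamma'$ be the set of elements of $\Gamma$ on which $\ell_1,\dots,\ell_q$ vanish, and $\Lambda$ the group it generates. For large $n$, the weight $\la_n-\la_1$ lies in the face of the cone generated by $\Gamma'$. Since $\Lambda$ has finite index in the group of weights in its span, we may assume that all $\la_n$ belong to one coset $\Lambda'$ of $\Lambda$. Put
$$
\cB'=\bigoplus_{\gamma\in\Lambda}\cB_\gamma\ ,\qquad
\cE=\bigoplus_{w\in\Lambda'}\cB_w\ .
$$
Then $\cE$ is a finitely generated torsion-free $\cB'$-module.

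Let $L$ be obtained from $\cB'$ by inverting all nonzero weight vectors. Its weight zero part $L_0$ is a field, and each $L_\gamma$, $\gamma\in\Lambda$, is a line over $L_0$. The weight spaces $\cE_{L,w}$ of $L\otimes_{\cB'}\cE$ are finite-dimensional over $L_0$. The group $\tT$ acts on $L_0$ through a finite quotient $\tT/\tT_0$, where $\tT_0\supset T$ is the kernel of the action. Let $L_1$ be the fixed field.

Choose a finite spanning set of one $\cE_{L,w}$ over $L_1$, and clear denominators. We obtain $w_*\in\Lambda'$ such that
\begin{equation}\label{span}
L_1\cB_w=\cE_{L,w}
\end{equation}
for $w=w_*$. Multiplication by nonzero weight vectors of $\cB'$ gives \eqref{span} for all $w\in w_*+\Gamma'$. A finitely generated monoid contains all the points of its group that lie in a suitable translate of its cone. Hence there is $D$ such that \eqref{span} holds on
$$
\Lambda'_D=\{w\in\Lambda':\ell_i(w)\ge D\text{ for all }i>q\}\ .
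$$

The sum of the $\cB^V_w$, $w\in\Lambda'_D$, is a $\cB'$-submodule of a finitely generated module. It is therefore generated by finitely many spaces $G=(\cF_d\otimes V)^\fu_w$ with $w\in\Lambda'_D$. As $\la_n\in\Lambda'_D$ for large $n$, this proves (i).

Fix such a $G$. The group $\tT/\tT_0$ acts semilinearly on the $L_0$-vector space
$$
\Hom_{\tT_0}(G,\cE_{L,w})\ .
$$
By Galois descent, this space is spanned by $\Hom_{\tT}(G,\cE_{L,w})$. By \eqref{span} and complete reducibility, it is already spanned by $\Hom_{\tT}(G,\cB_w)$. Choose a finite spanning set in the latter space, and let $\Phi_G$ consist of the homogeneous components of its elements.

Let $\omega$ lie in the sum described in (ii), with $\nu_\phi\omega=0$ for all $\phi\in\Phi_G$. We may assume that $\cB_{\la_n-w}$ contains some $r\ne0$. Each element of $\tT_0$ acts on the line $L_{\la_n-w}$ by a scalar in $L_0$. A power of this element lies in $T$, so the scalar belongs to $\bC$. Thus $\tT_0$ acts on $L_{\la_n-w}$ by a complex character.

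It follows that $r\inv\omega\in L_0\otimes G'$, where $G'$ is the sum of the $\tT_0$-isotypic components of $G$ whose types occur in $r\inv\cB_{\la_n}$. This last space is contained in $\cE_{L,w}$. So every simple summand of the $L_0$-linear $\tT_0$-module $L_0\otimes G'$ embeds in $\cE_{L,w}$. Consequently, the $L_0$-linear extensions of the elements of $\Hom_{\tT_0}(G,\cE_{L,w})$ separate the points of $L_0\otimes G'$. By the choice of $\Phi_G$, they all annihilate $r\inv\omega$. Hence $\omega=0$.
\end{proof}

\section{Fourier analysis of $K$-equivariant functions\\ on Heisenberg groups}\label{fourier}

\subsection{A single Heisenberg group}

Suppose that $X$ is a point and that $\fn$ is a Heisenberg algebra with centre $\bR Z$. We allow $\fn=\bR Z$. The symplectic space $\bar\fn$ has a $K$-invariant compatible complex structure, which makes it a unitary module $W$.

The Bargmann representation $\pi$ identifies $\cU$ with the algebra $\cW$ of holomorphic differential operators on $W$ with polynomial coefficients. The Weyl transform $\phi\mapsto\int\phi(n)\pi(n)\inv\,dn$, with integration modulo the centre, identifies $\cA$ with the space $\cK$ of operators whose matrices are rapidly decreasing in the orthonormal basis of monomials \cite{Fo}. Under these identifications, $\cW$ acts on $\cK$ by composition on the left, and $K$ acts by conjugation. The Lie algebra $\fk$ acts on $\cF$ by elements of $\cW$.

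Choose generators $M_1,\dots,M_r$ of $(\cW\otimes V)^K$, each of which shifts degrees by a constant. They are intertwining operators from $\cF$ to $\cF\otimes V$. Their adjoints annihilate the $K$-types that do not occur in $\cF$. On the remaining types we have the following bound.

\begin{proposition}\label{estimate}
There is a constant $C$ such that
$$
\|v\|\le C(2+s)^C\sum_j\|M_j^*v\|
$$
for all $s$ and all $v\in\cF_s\otimes V$ whose $K$-types occur in $\cF$.
\end{proposition}

This replaces the nonvanishing statement and the factorisation of eigenvalues in \cite[Sections 4, 5]{FRY2}. We postpone the proof to Section \ref{proofestimate}.

\begin{corollary}\label{single}
There are continuous linear maps $F\mapsto h_j$ from $(\cK\otimes V)^K$ to $\cK^K$ such that $F=\sum_jM_jh_j$.
\end{corollary}

\begin{proof}
The operator $\Delta=\sum_jM_jM_j^*$ preserves degrees and commutes with $K$. By Proposition \ref{estimate} it is invertible on the sum of the $K$-types of $\cF\otimes V$ which occur in $\cF$, and its inverse has norm $\lesssim1$ in degree $s$. An element $F$ of $(\cK\otimes V)^K$ is an intertwining operator, so its range lies in the closure of that sum. Put $h_j=M_j^*\Delta\inv F$.
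\end{proof}

\subsection{Families of Heisenberg groups}

\begin{proposition}\label{heisenberg}
Suppose that each $\fn_x$ is a Heisenberg algebra with centre $\bR Z$. Then the restriction of the family to some generic part of $X$ has property {\rm(P)}.
\end{proposition}

\begin{proof}
There are finitely many conjugacy classes of stabilisers $H$ in $X$. The set of points with stabiliser $H$ has finitely many components, and on each of them the symplectic $H$-module $\bar\fn_x$ is constant up to isomorphism. So we have a finite list of models $(H,W)$.

Regard $X/K$ as a semialgebraic set by means of generators of $R^K$. For $y\in X/K$, choose semialgebraically a point $x(y)$ of the orbit whose stabiliser is one of our groups $H$, together with a symplectic $H$-isomorphism $W\to\bar\fn_{x(y)}$. Partition $X/K$ into finitely many Nash manifolds $X'$, on each of which the model is constant and the choices are Nash maps \cite{BCR}. Each map
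$$
K/H\times X'\longrightarrow X\ ,\qquad(kH,y)\longmapsto kx(y)\ ,
$$
is an injective immersion. Those of full dimension are open embeddings. The images of the others lie in a $K$-stable algebraic set of smaller dimension. Removing this set, we may assume that $X$ is a finite disjoint union of open pieces $K/H\times X'$, and we can treat each piece separately.

Over one piece, $F\in(\cA\otimes V)^K$ is a Schwartz function on $X'$ with values in $(\cK\otimes V)^H$. Corollary \ref{single}, for the group $H$, gives
$$
F(y)=\sum_jM_jh_j(y)\ ,
$$
where $M_j\in(\cW\otimes V)^H$ and the $h_j$ are Schwartz functions with values in $\cK^H$.

Let $d$ bound the orders of the $M_j$. The $R^K$-module $(\cU_{\le d}\otimes V)^K$ has finitely many generators $A_l$. Polynomial sections are dense among the continuous sections over a compact orbit. By averaging, the values of the $A_l$ at $x(y)$ therefore span $(\cW_{\le d}\otimes V)^H$, for every $y$. A surjective Nash matrix has a Nash right inverse, so that $M_j=\sum_la_{jl}(y)A_l(x(y))$ with Nash functions $a_{jl}$. Thus
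$$
F=\sum_lA_l\Big(\sum_ja_{jl}h_j\Big)\ .\qedhere
$$
\end{proof}

\section{Proof of Proposition \ref{estimate}}\label{proofestimate}

Suppose that the estimate is false. Applying this to $\Delta=\sum_jM_jM_j^*$, we find unit vectors $v_n\in\cF_{s_n}\otimes V$ with
$$
\|M_j^*v_n\|\le(2+s_n)^{-n}\qquad(j=1,\dots,r)\ ,
$$
each lying in an irreducible $K$-module $\tau_n$ that occurs in $\cF$. Since the eigenspaces of $\Delta$ are $K$-stable, we may take $v_n\in\cB^V_{\la_n}$ for some weight $\la_n$. Note that $|\la_n|=O(1+s_n)$.

The symbol $\lesssim$ now refers to $s=s_n$. Call a sequence {\it negligible} if its product with any fixed power of $2+s_n$ tends to zero. Call a sequence in a vector space {\it moderate} if it stays in a finite-dimensional subspace and has norm $\lesssim1$ there.

Every element of $(\cW\otimes V^*)^K$ has the form $\sum_jQ_jM_j^*$ with $Q_j\in\cW^K$, and a fixed element of $\cW$ has norm $\lesssim1$ on $\cF_s$. Hence
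\begin{equation}\label{negligible}
A_nv_n\text{ is negligible for every moderate sequence }A_n\in(\cW\otimes V^*)^K\ .
\end{equation}
We shall use only \eqref{negligible} and the fact that $\tau_n$ occurs in $\cF$.

\subsection{Separating highest weights}

By the Harish-Chandra isomorphism, the centre of the enveloping algebra of $\fk$ contains finitely many elements $\Omega_i$ whose eigenvalues $\Omega_i(\xi)$ are integer-valued polynomials in the highest weight $\xi$, and which separate dominant weights.

Let $\Xi_n$ be sets of dominant weights, of bounded cardinality and with elements of size $O(1+s_n)$, and let $\xi_n\in\Xi_n$. Form the product, over $\xi\in\Xi_n\setminus\{\xi_n\}$, of factors
$$
\frac{\Omega_i-\Omega_i(\xi)}{\Omega_i(\xi_n)-\Omega_i(\xi)}\ ,
$$
where $i$ is chosen for each $\xi$ so that the denominator is a nonzero integer. We obtain a moderate sequence $\Pi_n\in\cW$ which acts as $1$ on the $K^0$-type $\xi_n$, and as $0$ on the other types in $\Xi_n$. By averaging, we can make $\Pi_n$ invariant under any open subgroup of $K$ that fixes $\xi_n$ and preserves $\Xi_n$.

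We first apply this to the $K$-orbit of $\la_n$. Passing to a subsequence, we may assume that the stabiliser $K_1$ of the $K^0$-type $\la_n$ does not depend on $n$. Take $\xi_n=\la_n$, with $\Pi_n$ invariant under $K_1$. For $A\in(\cW\otimes V^*)^{K_1}$, the sequence
$$
A_n=\sum_{k\in K/K_1}k\,\Pi_nA\,k\inv
$$
is moderate and $K$-invariant. Each $kAk\inv v_n$ has $K^0$-type $\la_n$, so only the trivial coset contributes to $A_nv_n$. Thus $A_nv_n=Av_n$, and \eqref{negligible} holds with $K_1$ in place of $K$.

We may therefore replace $K$ with $K_1$, and assume that all the $\la_n$ are fixed by $\tT$. Since the original module $\tau_n$ embeds in $\cF$, the $\tT$-types of $v_n$ occur in $\cB_{\la_n}$. We pass to a further subsequence, and take the spaces $G$ and the sets $\Phi_G$ given by Lemma \ref{weights}.

\subsection{Construction of invariant operators}

Fix $G=(\cF_d\otimes V)^\fu_w$, and let
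$$
\omega_{n,G}\in\cB_{\la_n-w}\otimes G
$$
be the image of $v_n$ under the adjoint of $\mu_G:\cB_{\la_n-w}\otimes G\to\cB^V_{\la_n}$. We claim that $\nu_\phi\,\omega_{n,G}$ is negligible for each $\phi\in\Phi_G$. Indices $n$ with $\cB_{\la_n-w}=0$ can be ignored.

Let $\tilde G$ be the $K^0$-isotypic component of highest weight $w$ in $\cF_d\otimes V$. It is $K$-stable, $\tilde G^\fu=G$, and $\phi$ extends to a $K$-equivariant map $\tilde G\to\cF$. Multiplication defines $K$-equivariant extensions
$$
\tilde\mu:\cF\otimes\tilde G\longrightarrow\cF\otimes V\ ,\qquad
\tilde\nu_\phi:\cF\otimes\tilde G\longrightarrow\cF
$$
of $\mu_G$ and $\nu_\phi$. These maps and their adjoints are matrices with entries in $\cW$.

The vector $\tilde\mu^*v_n$ is $\fu$-invariant of weight $\la_n$. Decompose it according to the $K^0$-type $\xi$ of the factor $\cF$. A component can be nonzero only if $\la_n-\xi$ is a weight of $\tilde G$. Let $\Xi_n$ be the set of dominant weights $\xi$ with this property. For $\xi=\la_n-w$, the weight $\la_n$ is the highest weight of the tensor product, and its weight space is $\cB_{\la_n-w}\otimes G$. So this component equals $\omega_{n,G}$.

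Take the $K$-invariant moderate sequence $\Pi_n$ associated with $\Xi_n$ and $\xi_n=\la_n-w$. Then
$$
\nu_\phi\,\omega_{n,G}=\tilde\nu_\phi\,(\Pi_n\otimes1)\,\tilde\mu^*v_n\ .
$$
The operators on the right form a moderate sequence in $(\cW\otimes V^*)^K$. The claim follows from \eqref{negligible}.

\subsection{The contradiction}

Put $\nu=(\nu_\phi)_{\phi\in\Phi_G}$. Apply Lemma \ref{division} to the vectors $(\phi(g))_{\phi\in\Phi_G}$, where $g$ runs through a basis of $G$. Here $E=\bC^{\Phi_G}$, with the trivial action and a grading that makes these vectors homogeneous. We find $\omega'\in\cB_{\la_n-w}\otimes G$ with
$$
\nu\omega'=\nu\omega_{n,G}\ ,\qquad\|\omega'\|\lesssim\|\nu\omega_{n,G}\|\ .
$$
Since $\mu_G$ is $\tT$-equivariant, all the $\tT$-types of $\omega_{n,G}$ occur in $\cB_{\la_n}$. Since $\nu$ is equivariant, Lemma \ref{weights}(ii) shows that the orthogonal projection of $\omega'$ onto those types is $\omega_{n,G}$. Thus $\|\omega_{n,G}\|\le\|\omega'\|$, and $\omega_{n,G}$ is negligible.

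On the other hand, Lemmas \ref{weights}(i) and \ref{division} give
$$
v_n=\sum_G\mu_G\,\eta_{n,G}\ ,\qquad\eta_{n,G}\in\cB_{\la_n-w}\otimes G\ ,\quad\|\eta_{n,G}\|\lesssim1\ .
$$
Therefore
$$
1=\|v_n\|^2=\sum_G\langle\eta_{n,G},\omega_{n,G}\rangle
$$
is negligible. This is absurd, and Proposition \ref{estimate} is proved.\qed

\section{Conclusion}\label{conclusion}

\subsection{Two reductions}

Property (P) depends only on the $K$-space $\cA$ and on the algebra of operators by which $\cU$ acts on it. Indeed, a surjection of rational $K$-modules is surjective on invariants. Below, integrals along the fibres of a bundle are taken with respect to a $K$-invariant Nash metric.

\begin{lemma}\label{central}
Suppose that $\fz_0\neq0$ is a $K$-stable central submodule of $\fn$, and that $\fz_0\oplus RZ$ is a direct summand. Then property {\rm(P)} for $\fn$ is equivalent to property {\rm(P)} for a family of smaller rank.
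\end{lemma}

\begin{proof}
Let $X'$ be the total space of the bundle $\fz_0^*$. It is a base, whose ring is the symmetric algebra of $\fz_0$ over $R$. Consider the family over $X'$ with fibres
$$
\fn'_{(x,\zeta)}=\fn_x/\{z-\zeta(z)Z:z\in\fz_{0,x}\}\ .
$$
The Fourier transform $\phi\mapsto\int_{\fz_{0,x}}\phi(ne^z)e^{-i\zeta(z)}\,dz$ is an equivariant isomorphism of $\cA$ onto $\cA'$. It turns $z\in\fz_0$ into multiplication by $i\zeta(z)$, and identifies $\cU$ with $\cU'$.
\end{proof}

Suppose now that $\fa\subset\fn$ is a $K$-stable abelian subalgebra, that $\fa\oplus RZ$ is a direct summand, and that $[\fn,\fa]\subset RZ$. Write $[y,a]=\beta(y,a)Z$, and suppose that $\beta$ maps $\fn$ onto the dual module $\fa^*$. Let $\fc$ be the kernel of this map. It contains $\fa$ in its centre and, by the Jacobi identity, it contains $[\fn,\fn]$. Choose a $K$-stable complement $\fb$ of $\fc$. We define a family
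$$
\fn'=(\fc/\fa)\oplus\fa\oplus\fb
$$
over $X$ as follows. The summand $\fc/\fa$ keeps its bracket and commutes with $\fa\oplus\fb$. The summands $\fa$ and $\fb$ are abelian, and $[y,a]=\beta(y,a)Z$ for $y\in\fb$, $a\in\fa$.

\begin{lemma}\label{kirillov}
The family $\fn$ has property {\rm(P)} if and only if $\fn'$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
We suppress the base point, and write $A=\exp\fa$, $C=\exp\fc$. For $\phi\in\cA$, put
$$
\Psi\phi(y,c,u)=\int_\fa\phi(e^ye^ace^u)\,da=\int_\fa e^{i\beta(y,a)}\phi(e^ae^yce^u)\,da\ ,
$$
where $y,u\in\fb$ and $c\in C$. The first expression shows that $\Psi\phi$ depends only on the class of $c$ in $C/A$. The second shows that $\Psi$ is a Fourier transform along $\fa$, followed by a polynomial change of variables with polynomial inverse and by multiplication by a polynomial phase. So $\Psi$ is an equivariant isomorphism of $\cA$ onto the space of functions on $\fb\times C/A\times\fb$ which transform by $e^{it}$ under $e^{tZ}$ and are Schwartz modulo this subgroup.

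We compute the action of $\fn$ on this space, by right translation of $ce^u$.
\begin{itemize}
\item An element $b\in\fc$ acts as the left-invariant vector field $\Ad(e^u)b$ on $C/A$.
\item In particular, $a\in\fa$ acts as multiplication by $i\beta(u,a)$.
\item Since $N/C$ is abelian, $b\in\fb$ acts as the derivative in $u$ along $b$, plus a left-invariant vector field on $C/A$ depending polynomially on $u$.
\end{itemize}
The image of $\cU$ thus contains all polynomials in $u$. Since $\Ad(e^{-u})$ is polynomial in $u$, it also contains $\fc/\fa$. It then contains the derivatives in $u$. Hence it is exactly the algebra generated over $R$ by these three kinds of operators.

Both the function space and this algebra depend only on $\fb$ and $\fc/\fa$. The same construction, applied to $\fn'$ and its subalgebra $\fa$, leads to the same space and the same algebra.
\end{proof}

\subsection{Proof of Theorem \ref{familytheorem}}

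Put $\delta=\max_x\dim[\bar\fn_x,\bar\fn_x]$. We use induction on the triple
$$
(\operatorname{rank}\fn,\ \delta,\ \dim X)\ ,
$$
ordered lexicographically. Restriction to a base of smaller dimension lowers this triple. By Proposition \ref{generic}, we may therefore pass to a generic part of $X$ whenever we wish.

A finitely generated module over the reduced ring $R$ is locally free outside a nowhere dense closed set. For a $K$-equivariant module this set is $K$-stable, and so it lies in the zero set of an invariant defining a generic part. We may thus assume that the centre $\fz$ of $\fn$, the derived algebra $[\bar\fn,\bar\fn]$, and the intersection $\bar\fa$ of $[\bar\fn,\bar\fn]$ with the centre of $\bar\fn$, are direct summands whose formation commutes with passage to fibres. Splitting $X$ into finitely many $K$-stable pieces, we may also assume that they have constant rank. There are three cases.

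If $\fz\ne RZ$, we apply Lemma \ref{central} to a $K$-stable complement of $RZ$ in $\fz$. The rank decreases.

If $\fz=RZ$ and $\delta=0$, the fibres are Heisenberg algebras, and Proposition \ref{heisenberg} applies.

Suppose that $\fz=RZ$ and $\delta>0$. Then $\bar\fa\ne0$, because it contains the last nonzero term of the lower central series of $\bar\fn$. Let $\fa$ be a $K$-stable complement of $RZ$ in the inverse image of $\bar\fa$. We have $[\fn,\fa]\subset RZ$. By the Jacobi identity $\fa$ commutes with $[\fn,\fn]$, so it is abelian. Since the centre of every fibre is spanned by $Z$, the map $\fn\to\fa^*$ is onto. Lemma \ref{kirillov} replaces $\fn$ with a family $\fn'$ of the same rank. The derived algebra of $\bar\fn'$ is a subalgebra of $[\bar\fn,\bar\fn]/\bar\fa$, so $\delta$ decreases.

This completes the induction.\qed

\subsection{Proof of Theorem \ref{main} and of its corollaries}

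Let $\fn$ again be the Lie algebra of $N$. Apply Theorem \ref{familytheorem} to the family $\fn\oplus\bR Z$ over a point. Then $\cU=\bD(N)$ and $\cA=\cS(N)$. We conclude that $(h_j)\mapsto\sum_jM_jh_j$ maps $(\cS(N)^K)^r$ onto $(\cS(N)\otimes V)^K$. This is a continuous surjection of Fr\'echet spaces, and the norm estimates follow from the open mapping theorem. A $K$-finite function is a component of an equivariant function, which gives the last assertion of Theorem \ref{main}.

For Corollary \ref{hadamard}, write the invariant function as $F=\sum_ia_iF_i$, where $F_i\in\cS(N)$ and the $a_i$ form a basis of a finite-dimensional $K$-stable subspace $E\subset J$. By averaging, we may assume that $\sum_iF_i\otimes a_i$ belongs to $(\cS(N)\otimes E)^K$. Theorem \ref{main} gives
$$
F_i=\sum_jM_{ji}h_j\ ,\qquad\sum_iM_{ji}\otimes a_i\in(\bD(N)\otimes E)^K,\quad h_j\in\cS(N)^K\ .
$$
Then $F=\sum_j\big(\sum_ia_iM_{ji}\big)h_j$, and each operator in parentheses belongs to $J^K$.

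For Corollary \ref{corH}, observe that the monomials $\tilde D^\al$ with $[\al]=k$ generate $(\bD(\check N)\otimes\cP^k(\fw_0))^K$ as a right $\bD(\check N)^K$-module. So \eqref{H} is Theorem \ref{main} for the group $\check N$ and the module $V=\cP^k(\fw_0)$.\qed

\begin{rmk}
The conclusion passes to every $K$-equivariant Fr\'echet quotient of the $\bD(N)$-module $\cS(N)$. For instance, it holds on $H\backslash N$, for any closed connected $K$-stable subgroup $H$, with the vector fields induced by $\fn$. Because of the use of Borel's lemma, the proof does not give functions $h_j$ depending linearly and continuously on $F$, except in Corollary \ref{single}.
\end{rmk}

\end{document}
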